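# Mukai bundles and the extra syzygies of paracanonical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A paracanonical curve of even genus $2k$ is expected to have a pure resolution. We construct obstructions to purity from rank two bundles with canonical determinant. We use them to determine the Betti table of every Prym-canonical curve of even genus on a very general standard Nikulin surface, and all of its extra syzygies.

On a Brill–Noether general curve, and away from two explicit loci of line bundles, the construction gives exactly the extra syzygies of minimal rank. This identifies the Koszul divisor in genus $6$ and splits it in genus $8$.

## 0. Introduction

This article concerns the way in which a paracanonical curve of even genus can fail to have the expected resolution. The Prym–Green conjecture predicts that no failure occurs for a general curve and a torsion line bundle. Farkas and Kemeny proved it in odd genus, for level two and for high levels ([FK1], [FK2]). In even genus and level two it has been checked by computer up to genus $30$ ([CEFS], [PW]), except in genus $8$ and $16$, where it is false ([CFVV], [T]). We are interested in the geometric origin of the unexpected syzygies.

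We work over $\mathbf C$. Throughout, $C$ is a smooth curve of genus $g=2k\ge 6$, with canonical bundle $K$ and Jacobian $J$. For $\eta\in J^\circ=J\setminus(C-C)$ the bundle $L=K\otimes\eta$ is nonspecial and base-point-free, and $V=H^0(L)$ has dimension $2k-1$. Let $M_L=\ker(V\otimes\mathcal O_C\to L)$, and let $b_{p,q}$ be the dimension of the Koszul group $K_{p,q}(C,L)$. Serre duality and the Hilbert function give

$$K_{p,2}(C,L)^*=H^1(\wedge^{p+1}M_L\otimes L)^*\cong H^0(\wedge^{2k-3-p}M_L\otimes K),\tag{0.1}$$

$$b_{p,1}-b_{p-1,2}=p(2k-1)\binom{2k-2}{p}\Big(\frac1{p+1}-\frac1{k-1}\Big).\tag{0.2}$$

In particular $b_{k-2,1}=b_{k-3,2}$, and the resolution is pure exactly when this number is zero.

**Definition 0.3.** *An* extra syzygy *of $(C,\eta)$ is a nonzero element $m$ of*

$$\mathcal K(\eta)=H^0(\wedge^kM_L\otimes K)=\ker\big(\wedge^kV\otimes H^0(K)\xrightarrow{\ \delta\ }\wedge^{k-1}V\otimes H^0(K\otimes L)\big).$$

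*Its* rank *is the dimension of the smallest $U\subset V$ with $m\in\wedge^kU\otimes H^0(K)$. A* Mukai bundle *on $C$ is a stable bundle $E$ of rank two with $\det E=K$ and $h^0(E)\ge k+2$.*

In Section 1 we attach an extra syzygy to a section of $E\otimes\eta$. Suppose that $C$ is Brill–Noether general and that $\eta$ avoids two explicit loci. We show that $S^kH^0(E\otimes\eta)$ embeds in $\mathcal K(\eta)$, that every extra syzygy has rank at least $k+2$, and that those of rank $k+2$ are exactly the ones constructed (cf. Theorem 1.4). Rank two bundles were used to produce linear syzygies by Voisin [V] and Aprodu–Nagel [AN], and von Bothmer [vB] related them to syzygies of low rank. We adapt that idea to the second row of the Betti table. The classes of rank $k+1$, which come from secant planes, appear in [T], Lemma 2.5.

In Section 2 we let $\eta$ vary. The locus $Z\subset J$ where extra syzygies exist is either $J$ or a divisor of class $2\binom{2k-4}{k-3}\theta$, and it contains the theta divisor $\Theta_E$ of each Mukai bundle (cf. Theorem 2.2). In genus $6$ we prove that $Z=\Theta_E$ (cf. Theorem 2.3). In genus $8$ there is a residual divisor of class $6\theta$, and the exception to the Prym–Green conjecture lies on the residual part.

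Section 3 treats curves on Nikulin surfaces. Farkas and Verra [FV] showed that in even genus these curves always have extra syzygies, by restricting syzygies of the surface. We prove that $b_{k-2,1}=b_{k-3,2}=\binom{2k-3}{k}$, that there is no other overlap between the two rows, and that $\mathcal K(\eta)$ is the symmetric power from Section 1 (cf. Theorem 3.1). For the upper bound we pass to a hyperplane section of the surface and apply a theorem of Farkas, Mustaţă and Popa, as Farkas and Kemeny do in [FK1].

These results do not settle the Prym–Green conjecture in even genus. In particular, we do not prove that $Z\neq J$ for a general curve of arbitrary even genus.

## 1. Extra syzygies of minimal rank

We begin with the construction, which needs no hypothesis on $C$. Let $E$ be a rank two bundle with $\det E=K$, and let $U\subset H^0(E)$ have basis $u_1,\dots,u_{k+2}$. For $s\in H^0(E\otimes\eta)$ the sections $s\wedge u_i$ lie in $V$. Put

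$$m_s=\sum_{i<j}(-1)^{i+j}\bigwedge_{l\ne i,j}(s\wedge u_l)\otimes(u_i\wedge u_j)\ \in\ \wedge^kV\otimes H^0(K).$$

A change of basis of $U$ multiplies $m_s$ by its determinant.

**Proposition 1.1.** *Assume that $U$ generates $E$ at a general point. Let $P\subset H^0(E\otimes\eta)$ be a subspace such that $s\wedge u\ne0$ for all nonzero $s\in P$ and $u\in U$. Then $s^k\mapsto m_s$ defines an injective linear map $S^kP\to\mathcal K(\eta)$.*

*Proof.* The terms of $\delta(m_s)$ cancel in threes, by the relation

$$(s\wedge u_a)(u_b\wedge u_c)-(s\wedge u_b)(u_a\wedge u_c)+(s\wedge u_c)(u_a\wedge u_b)=0.\tag{1.1.1}$$

So $m_s\in\mathcal K(\eta)$. Since $m_s$ is homogeneous of degree $k$ in $s$, it defines a linear map on $S^kP$.

Let $x\in C$ be general, and choose the basis so that $u_1,\dots,u_k$ vanish at $x$. The value of $m_s$ at $x$ is a fixed nonzero multiple of $(s\wedge u_1)\wedge\dots\wedge(s\wedge u_k)$. It therefore suffices to show that the maximal minors of the matrix $(s\wedge u_1,\dots,s\wedge u_k)$ span the forms of degree $k$ in $s$.

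By hypothesis this matrix has rank $k$ at every point of the projective space of lines in $P$. Its Eagon–Northcott complex

$$\cdots\to\mathcal O(-2)^{\oplus}\to\mathcal O(-1)^{\oplus}\to\wedge^kV^*\otimes\mathcal O\to\mathcal O(k)\to0$$

is then exact. As $H^i(\mathcal O(-i))=0$ for all $i>0$, the last map is surjective on global sections. $\square$

From now on in this section $C$ is *Brill–Noether general*, meaning that $h^0(A)h^1(A)\le g$ for every line bundle $A$. We need two elementary facts.

**Observation 1.2.** *Let $A$ be a line bundle with $1\le h^0(A)\le h^1(A)$ and $h^0(A)+h^1(A)\ge k+2$. Then either $h^0(A)=1$ and $\deg A\le k-1$, or $h^0(A)=2$, $h^1(A)=k$ and $\deg A=k+1$.*

*Proof.* Write $a=h^0(A)$ and $b=h^1(A)$, so that $\deg A=2k-1+a-b$. The case $a=1$ is clear. If $a\ge2$, then

$$0\le(a-2)(b-2)\le 2k-2(k+2)+4=0.$$

Hence $ab=2k$ and $a+b=k+2$. $\square$

**Lemma 1.3.** *Let $E$ be a Mukai bundle. Every effective line subbundle of $E$ is as in Observation 1.2. Moreover, there is a sequence*

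$$0\to A\to E\to K\otimes A^{-1}\to0,\qquad A\in W^1_{k+1},$$

*which is exact on global sections. In particular $h^0(E)=k+2$, and $E$ is globally generated.*

*Proof.* If $A\subset E$ is a line subbundle, then $h^0(A)+h^1(A)\ge h^0(E)\ge k+2$. Stability gives $h^0(A)<h^1(A)$. This proves the first assertion.

The Grassmannian of pencils in $H^0(E)$ has dimension at least $2k$, so it meets the kernel of $\wedge^2H^0(E)\to H^0(K)$. A point of the intersection gives a line subbundle $A$ with $h^0(A)\ge2$. Thus $A\in W^1_{k+1}$, and the sequence is exact on sections by counting dimensions. Both $A$ and $K\otimes A^{-1}$ are base-point-free because $C$ is Brill–Noether general. $\square$

The line bundles we must avoid are those in

$$\Sigma=(W_{k-1}-W_{k-1})\cup(W_{k+1}-W^1_{k+1})\subset J.$$

This set contains $C-C$. It has codimension at least two if $W^1_{k+1}$ is finite.

**Theorem 1.4.** *Let $C$ be Brill–Noether general of genus $2k$, and let $\eta\notin\Sigma$.*

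1) *For every Mukai bundle $E$, the map $S^kH^0(E\otimes\eta)\to\mathcal K(\eta)$ is injective.*

2) *Every extra syzygy has rank at least $k+2$.*

3) *The extra syzygies of rank $k+2$ are exactly the classes $m_s$, with $E$ a Mukai bundle and $0\ne s\in H^0(E\otimes\eta)$. Such a class determines $E$, and determines $s$ up to a scalar.*

*Proof.* Let $0\ne s\in H^0(E\otimes\eta)$. The kernel of $s\wedge\cdot:E\to L$ is a line subbundle $A$, and $s$ is a section of $A\otimes\eta$. If $A$ were effective, Lemma 1.3 would put $\eta=(A\otimes\eta)\otimes A^{-1}$ in $\Sigma$. So $H^0(E)\to V$ is injective, and 1) follows from Proposition 1.1.

Now let $m$ be an extra syzygy, and let $U\subset V$ be the subspace that computes its rank. Let $L(-B)$ be the subsheaf generated by $U$, and let $M_U=\ker(U\otimes\mathcal O_C\to L(-B))$. Then $m$ is a section of $\wedge^kM_U\otimes K$, so $\dim U\ge k+1$.

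Put $A=\eta^{-1}(B)$. If $\dim U=k+1$, then $\wedge^kM_U\otimes K=A$, so $A$ is effective. Also $h^1(A)=h^0(L(-B))\ge k+1$. This forces $h^0(A)=1$ and $\deg A\le k-1$, whence $\eta\in\Sigma$. This proves 2). It also shows that the classes $m_s$ have rank exactly $k+2$.

Assume finally that $\dim U=k+2$. Using $\wedge^kU\cong\wedge^2U^*$, we view $m$ as a skew form $\beta:\wedge^2U\to H^0(K)$. Under this identification:

(1.4.1) For a hyperplane $U'\subset U$, the subspace $\wedge^kU'$ consists of the forms that vanish on $\wedge^2U'$.

Hence $\beta$ vanishes on $\wedge^2M_U$. It therefore induces a pairing $M_U\otimes L(-B)\to K$, that is, a map $M_U\to A$. Pushing out the evaluation sequence of $U$ along this map gives

$$0\to A\to E\to L(-B)\to0.$$

Here $\det E=K$, the space $U$ lifts to $H^0(E)$, and $\beta(u,u')=u\wedge u'$. The map $E\to L$ is wedge product with a section $s$ of $E\otimes\eta$, and $m$ is a multiple of $m_s$.

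We check that $E$ is stable. Suppose that $G$ is a quotient line bundle of degree at most $g-1$, so that $h^0(G)\le h^1(G)$. Let $U'$ be the kernel of $U\to H^0(G)$. The form $\beta$ vanishes on $\wedge^2U'$. By (1.4.1) and the minimality of $U$, the codimension of $U'$ is at least two. So $h^0(G)\ge2$, and Observation 1.2 gives $G\in W^1_{k+1}$.

Now $U'$ is a nonzero space of sections of $K\otimes G^{-1}\subset E$, and it injects into $V$. So the composite $K\otimes G^{-1}\to L$ is nonzero, and $G\otimes\eta$ is effective. This contradicts $\eta\notin\Sigma$.

Thus $E$ is a Mukai bundle. Since Mukai bundles are globally generated, the push-out applied to any $m_s$ returns the pair it came from. This proves 3). $\square$

**Example 1.5.** Let $C$ lie on a K3 surface $S$ with $\operatorname{Pic}S=\mathbf ZC$. Then $C$ is Brill–Noether general [L]. There is a rank two bundle $F$ on $S$ with $\det F=\mathcal O_S(C)$, $h^0(F)=k+2$ and $H^0(F(-C))=0$, such that $u\wedge u'\ne0$ for independent sections ([L], [V]).

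We claim that $F|_C$ is a Mukai bundle. A destabilizing quotient would have at most two sections, by Observation 1.2. So there would be a subspace $U'\subset H^0(F)$ of dimension at least $k\ge3$ whose wedge products all vanish on $C$. These products span at most a line in $H^0(\mathcal O_S(C))$. Two independent sections in $U'$ would then have zero wedge product, which is impossible. Thus Mukai bundles occur in every even genus.

On a general curve of large genus the situation is different.

**Corollary 1.6.** *If $C$ is general of genus $2k\ge10$ and $\eta\notin\Sigma$, then every extra syzygy has rank at least $k+3$.*

*Proof.* On a general curve, $S^2H^0(E)\to H^0(S^2E)$ is injective for every stable $E$ of rank two with canonical determinant [Te]. The target has dimension $3g-3$. A Mukai bundle would give $\binom{k+3}{2}\le6k-3$, which forces $k\le4$. $\square$

## 2. The Koszul divisor

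We first present $\mathcal K(\eta)$ as the kernel of a square matrix. Since $M_L$ has rank $2k-2$ and determinant $L^{-1}$, we have

$$H^1(\wedge^{k-1}M_L\otimes L\otimes K)^*=H^0(\wedge^{k-1}M_L)=0.$$

After the choice of a Poincaré bundle,

$$\delta:\wedge^kV\otimes H^0(K)\longrightarrow H^0(\wedge^{k-1}M_L\otimes L\otimes K)$$

is therefore a map of vector bundles on $J^\circ$. Both bundles have rank $2k\binom{2k-1}{k}=(4k-2)\binom{2k-2}{k-1}$. The section $\det\delta$ extends over $C-C$, which has codimension at least two. We denote its zero scheme in $J$ by $Z$.

**Proposition 2.1.** *Either $Z=J$, or $Z$ is a divisor of class $2\binom{2k-4}{k-3}\theta$.*

*Proof.* Normalize the Poincaré bundle at a point of $C$, and put $n=2k-1$. The bundle with fibre $V$ has rank $n$ and first Chern class $-\theta$. Let $K_j$ be the bundle with fibre $H^0(K\otimes L^j)$. It has first Chern class $-j^2\theta$. Its rank is $(2j+1)n$ for $j\ge1$, and $n+1$ for $j=0$.

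The Koszul resolution of $\wedge^{k-1}M_L$ shows that the class of $Z$ is

$$-\sum_{j\ge0}(-1)^jc_1(\wedge^{k-j}V\otimes K_j).$$

We have $\sum(-x)^jj^2=-x(1-x)/(1+x)^3$ and $\sum(-x)^j(2j+1)=(1-x)/(1+x)^2$. So this class is $\theta$ times the coefficient of $x^{k-1}$ in

$$(n-1)(1-x)(1+x)^{n-3}+(1+x)^{n-1}.$$

Put $a=\binom{2k-4}{k-2}$ and $b=\binom{2k-4}{k-3}$, so that $(k-2)a=(k-1)b$. The coefficient is $(2k-2)(b-a)+2a+2b=2b$. $\square$

By Raynaud's theorem [R], a semistable bundle $E$ of rank two and slope $g-1$ has $H^0(E\otimes\eta)=0$ for general $\eta\in J$. The jump locus, with its determinantal structure, is a divisor $\Theta_E$ of class $2\theta$.

**Theorem 2.2.** *Let $C$ be Brill–Noether general with $W^1_{k+1}$ finite, and let $E$ be a Mukai bundle. If $Z\ne J$, then $Z-\Theta_E$ is effective.*

*Proof.* Take a general point $\eta$ of a component of $\Theta_E$. It lies outside $\Sigma$. Restrict to a transverse disc through $\eta$, with coordinate $t$.

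On this disc the cohomology of the twists of $E$ is computed by a diagonal matrix with entries $t^{e_1},\dots,t^{e_h}$, where $e_i\ge1$. The multiplicity of the component is $\sum e_i$. There is a basis $s_1,\dots,s_h$ of $H^0(E\otimes\eta)$ such that $s_i$ extends modulo $t^{e_i}$.

Relation (1.1.1) holds over any base. So $m_{s_i}$ extends to a vector that $\delta$ kills modulo $t^{e_i}$. By Theorem 1.4 these vectors are independent at $t=0$. Hence $t^{\sum e_i}$ divides $\det\delta$. $\square$

In genus $6$ nothing else contributes.

**Theorem 2.3.** *Let $C$ be Brill–Noether general of genus $6$ with $W^1_4$ finite. Then $C$ carries a Mukai bundle $E$, and $Z=\Theta_E$ as divisors. For $\eta\in J^\circ$, the image of $C$ under $|K\otimes\eta|$ lies on a quadric if and only if $H^0(E\otimes\eta)\ne0$.*

*Proof.* We first show that there are finitely many Mukai bundles. By Lemma 1.3, each is given by some $A\in W^1_4$ and a nonzero linear form on the cokernel of

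$$S^2H^0(K\otimes A^{-1})\to H^0(K^2\otimes A^{-2}).$$

This map is injective, for otherwise $C$ would be a triple cover of a conic. Its cokernel has dimension $7-6=1$. So each $A$ gives at most one bundle.

Here $\dim V=5=k+2$. By Theorem 1.4, the set $Z\setminus\Sigma$ is then contained in the finite union of the divisors $\Theta_E$. Hence $Z\ne J$, and $Z$ has class $2\theta$ by Proposition 2.1. In particular $Z\not\subset\Sigma$, so a Mukai bundle $E$ exists. (Its existence is also part of Mukai's results [M].) By Theorem 2.2 the divisor $Z-\Theta_E$ is effective. It is numerically trivial, so it is zero. The last assertion follows from $b_{1,1}=b_{0,2}$. $\square$

The codifferential of the Prym map at $(C,\eta)$ is $S^2H^0(K\otimes\eta)\to H^0(K^2)$ (cf. [B]). We obtain:

**Corollary 2.4.** *Let $C$ and $E$ be as in Theorem 2.3, and let $\eta$ have order two. The Prym map $\mathcal R_6\to\mathcal A_5$ is ramified at $(C,\eta)$ if and only if $H^0(E\otimes\eta)\ne0$.*

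A general curve of genus $8$ has exactly one Mukai bundle $E$ [M]. For such a curve $Z$ is a divisor, and it contains every point of order two ([CFVV], Proposition 8 and Theorem 1).

**Corollary 2.5.** *For a general curve of genus $8$ we have $Z=\Theta_E+Z'$, with $Z'$ effective of class $6\theta$. The points of order two lie on $Z'$ and not on $\Theta_E$.*

*Proof.* The first assertion follows from Proposition 2.1 and Theorem 2.2. Since $\mathcal R_8$ is irreducible, $\Theta_E$ contains either all points of order two or none. It contains the origin. As $\det E=K$, it belongs to $|2\Theta|$, where $\Theta$ is a symmetric theta divisor. The theta group acts irreducibly on $H^0(2\Theta)$, so no member of $|2\Theta|$ contains all of $J[2]$. $\square$

## 3. Curves on Nikulin surfaces

In this section $S$ is a standard Nikulin surface of genus $2k$ and Picard number nine. This means that $S$ is a K3 surface containing eight disjoint smooth rational curves $N_i$, whose sum is $2e$ for some $e\in\operatorname{Pic}S$, and a smooth curve $C$ of genus $2k$ disjoint from them, with

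$$\operatorname{Pic}S=\mathbf ZC\oplus\langle N_1,\dots,N_8,e\rangle.$$

Put $H=C-e$ and $\eta=\mathcal O_C(-e)$, so that $L=H|_C$. Here $C$ may be any smooth member of its linear system.

**Theorem 3.1.** *The Prym-canonical curve $(C,L)$ satisfies*

$$b_{k-2,1}=b_{k-3,2}=\binom{2k-3}{k},\qquad b_{p,1}=0\ \ (p\ge k-1),\qquad b_{p,2}=0\ \ (p\le k-4).$$

*The remaining Betti numbers are then given by* (0.2). *Moreover, there is a rank two bundle $F$ on $S$ with $h^0(F(-e))=k-2$, such that the construction of Section 1 gives an isomorphism*

$$S^kH^0(S,F(-e))\ \xrightarrow{\ \sim\ }\ \mathcal K(\eta).$$

We will use the following result.

**Theorem 3.2** ([FMP]). *Let $D$ be a nonhyperelliptic curve of genus $h$, and let $Q=M_{K_D}^*$. Let $0\le i\le h-1$, and let $\zeta$ be a line bundle of degree $h-1-2i$. Then $H^0(\wedge^iQ\otimes\zeta)\ne0$ if and only if $H^0(\zeta(T))\ne0$ for some effective divisor $T$ of degree $i$.*

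We also need three lemmas. They all rest on this property of the lattice:

(∗) The degree $A\cdot C$ of any class $A$ is a multiple of $C^2$. An effective divisor of degree zero is a sum of the curves $N_i$, and does not move.

In particular $\pm e$ are not effective. Since $e^2=-4$, all their cohomology vanishes.

**Lemma 3.3.** *The system $|H|$ is base-point-free, and $H^0(S,H)\cong H^0(C,L)$ has dimension $2k-1$. A general $D\in|H|$ is a smooth nonhyperelliptic curve of genus $2k-2$. We have $K_{p,1}(S,H)=0$ for $p\ge k-1$.*

*Proof.* We have $H^2=4k-6$ and $H\cdot C=C^2$, so $h^0(H)\ge2k-1$. Also $H\cdot N_i=1$. Any other irreducible curve that is negative on $H$ would be a fixed component of degree at least $C^2$. By (∗) the system $|H|$ would then not move. So $H$ is nef, and $h^0(H)=2k-1$.

By (∗), $H$ is not a sum of two classes each having at least two sections. This has two consequences. First, $|H|$ is base-point-free [SD]. Second, $D$ has the maximal Clifford index $k-2$, since a smaller value produces such a decomposition ([GL]; [Kn], Lemma 8.3).

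Green's conjecture holds for smooth curves on K3 surfaces ([V], [AF]). Thus $K_{p,1}(S,H)=K_{p,1}(D,K_D)$ vanishes for $p\ge k-1$. Restriction to $C$ is an isomorphism on sections because $H-C=-e$ has no cohomology. $\square$

It follows that $\eta\in J^\circ$. We fix $D$ as in the lemma, with equation $\sigma\in V$.

**Lemma 3.4.** *There is a rank two bundle $F$ on $S$ with $\det F=\mathcal O_S(C)$ and the following properties.*

a) *Let $T$ be an effective divisor of degree at most $k+1$ on $C$ or on $D$, with $H^1(S,I_T(C))\ne0$. Then $\deg T=k+1$, and $T$ is the zero scheme of a section of $F$.*

b) *We have $u\wedge s\ne0$ for all nonzero $u\in H^0(F)$ and $s\in H^0(F(-e))$.*

c) *We have $h^0(F)=k+2$ and $h^0(F(-e))=k-2$.*

*Proof.* Take a minimal $T$ as in a). It satisfies the Cayley–Bacharach condition. So there is a locally free extension ([HL], Theorem 5.1.1)

$$0\to\mathcal O_S\to F_T\to I_T(C)\to0.$$

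We claim:

(3.4.1) If a line bundle $A$ has a nonzero map to $F_T$, then $A\cdot C\le0$.

Suppose $A\cdot C>0$. We may take $A$ saturated in $F_T$. Then $A$ maps nontrivially to $I_T(C)$, so $T$ lies on an effective divisor $B\sim C-A$. By (∗), $B=\sum a_iN_i$. This is impossible if $T\subset C$. If $T\subset D$, then

$$2\sum a_i^2=A\cdot B\le c_2(F_T)=\deg T\le D\cdot B=\sum a_i.$$

So $B=0$, which is absurd. This proves the claim.

By (3.4.1), a nonzero map $F_T\to F_{T'}$ cannot have rank one: its kernel and its image would both have degree at most zero. The two bundles have the same determinant, so the map is an isomorphism. In particular $F_T$ is simple, and

$$2\ge\chi(F_T^*\otimes F_T)=4k+6-4\deg T.$$

Hence $\deg T=k+1$, and every $T$ as in a) is minimal.

For any two such divisors we get $\chi(F_T^*\otimes F_{T'})=2$. By Serre duality there is a nonzero map in one direction, so $F_T\cong F_{T'}$. At least one such $T$ exists, namely a divisor in a $g^1_{k+1}$ on $C$. This defines $F$ and proves a).

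Suppose that $u\wedge s=0$. Let $A\subset F$ be the saturated line bundle containing $u$. Then $A$ and $A-e$ are both effective, and they have degree zero by (3.4.1). By (∗), $e$ is an integral combination of the $N_i$, which is false. This proves b).

By (3.4.1) and duality, $H^2(F)=H^2(F(-e))=0$. Riemann–Roch gives $h^0(F)\ge k+2$ and $h^0(F(-e))\ge k-2$. By b), wedge product defines a finite morphism

$$\mathbf P(H^0(F))\times\mathbf P(H^0(F(-e)))\longrightarrow|H|=\mathbf P^{2k-2},\tag{3.4.2}$$

where $\mathbf P$ denotes the space of lines. Comparing dimensions, both inequalities are equalities. $\square$

We now compute on the curve $D$. Write $M_D=M_{K_D}$ and $C_D=\mathcal O_D(C)$.

**Lemma 3.5.** *We have*

$$H^1(\wedge^{k-1}M_D\otimes C_D)=H^1(\wedge^kM_D\otimes C_D)=H^0(\wedge^{k+1}M_D\otimes C_D)=0.$$

*Proof.* Put $\xi=K_D\otimes C_D^{-1}=\mathcal O_D(-e)$, which has degree $-4$. For $T$ effective on $D$, consider

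$$0\to\mathcal O_S(e)\to I_T(C)\to C_D(-T)\to0.$$

It gives $H^1(S,I_T(C))\cong H^0(\xi(T))^*$.

We claim that only finitely many $T$ of degree $k+1$ have $H^0(\xi(T))\ne0$. By Lemma 3.4 such a $T$ is the zero scheme of some $u\in H^0(F)$. In the sequence

$$0\to\mathcal O_S(-e)\to F(-e)\xrightarrow{\ u\wedge\ }I_T(H)\to0,$$

the section $\sigma$ lifts, so that $\sigma=u\wedge s$. The claim follows because (3.4.2) is finite.

For each of these divisors $h^0(\xi(T))=1$, since no divisor of degree $k$ makes $\xi$ effective. We may therefore choose a point $x\in D$ that lies on none of these $T$ and on none of the divisors of the bundles $\xi(T)$.

Apply Theorem 3.2 with $i=k$ and $\zeta=\xi(x)$. By the choice of $x$ we get $H^0(\wedge^kQ\otimes\xi(x))=0$, and hence $H^0(\wedge^kQ\otimes\xi)=0$. The bundle $Q$ is globally generated of rank $2k-3\ge k$. So a nonzero section of $\wedge^{k-1}Q\otimes\xi$ would have nonzero wedge product with some section of $Q$. Thus $H^0(\wedge^{k-1}Q\otimes\xi)=0$ as well. Serre duality gives the first two vanishings.

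The third vanishing is trivial for $k=3$. For $k\ge4$, apply Theorem 3.2 with $i=k+1$ and $\zeta=\xi(-x)$. The bundle $\wedge^{k+1}Q\otimes\xi(-x)$ has no sections and has Euler characteristic zero. By duality $\wedge^{k+1}M_D\otimes C_D(x)$ has no sections, and neither does $\wedge^{k+1}M_D\otimes C_D$. $\square$

(3.6) *Proof of Theorem 3.1.* Let $M=\ker(V\otimes\mathcal O_S\to H)$. It restricts to $M_L$ on $C$. By Lemma 3.3,

$$H^1(S,\wedge^jM)=K_{j-1,1}(S,H)=0\quad\text{for }j\ge k.$$

Also $H^0(S,\wedge^jM)=0$ for $j>0$. Restricting $\wedge^jM(C)$ to $C$ therefore gives

$$H^0(C,\wedge^jM_L\otimes K)\cong H^0(S,\wedge^jM(C))\quad\text{for }j\ge k.\tag{3.6.1}$$

Next we pass to $D$. We have $H^0(C-H)=0$, and $H^1(C+qH)=0$ for $q\ge-1$. So $\sigma$ is a nonzerodivisor on the module $\bigoplus_{q\ge0}H^0(S,C+qH)$, and the quotient is $\bigoplus_{q\ge0}H^0(D,C_D\otimes K_D^q)$. The two modules have the same Koszul cohomology, with respect to $V$ and $V/\sigma$ (cf. [G]). Since $H^1(S,\mathcal O_S(C))=H^1(D,C_D)=0$, this says that

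$$H^i(S,\wedge^jM(C))\cong H^i(D,\wedge^jM_D\otimes C_D)\quad\text{for }i=0,1.\tag{3.6.2}$$

Take $j=k$. The bundle $\wedge^kM_D\otimes C_D$ has rank $\binom{2k-3}{k}$ and slope $2k-2$, which is the genus of $D$. Its Euler characteristic is thus equal to its rank. By Lemma 3.5, (3.6.1) and (3.6.2),

$$b_{k-2,1}=b_{k-3,2}=\dim\mathcal K(\eta)=\binom{2k-3}{k}.$$

Take $j=k+1$. The same results and (0.1) give $b_{k-4,2}=0$. Contraction with elements of $V^*$ then gives $H^0(\wedge^jM_L\otimes K)=0$ for all $j>k$. Hence $b_{p,2}=0$ for all $p\le k-4$.

Take $j=k-1$. Since $M$ has rank $2k-2$ and determinant $-H$, the group $H^1(S,\wedge^{k-1}M(-e))$ is dual to $H^1(S,\wedge^{k-1}M(C))$. The latter vanishes by (3.6.2) and Lemma 3.5. So every section of $\wedge^{k-1}M_L\otimes L$ lifts to $S$, and $K_{k-1,1}(C,L)$ is a quotient of $K_{k-1,1}(S,H)=0$. The linear strand therefore vanishes for all $p\ge k-1$.

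It remains to identify $\mathcal K(\eta)$. By Lemma 3.4 b) and the isomorphism $H^0(S,H)\cong V$, the spaces $U=H^0(F)$ and $P=H^0(F(-e))$ restrict injectively to $C$. For the same reason, the products $s\wedge u$ of nonzero elements remain nonzero on $C$.

Let $u\in U$ have finite zero scheme. Then $u\wedge U\subset H^0(\mathcal O_S(C))$ has dimension $k+1$, so it does not vanish identically on $C$. Thus $U$ generates $F|_C$ at a general point. Proposition 1.1 now embeds $S^kP$ in $\mathcal K(\eta)$. Since $\dim P=k-2$, both spaces have dimension $\binom{2k-3}{k}$. $\square$

**Example 3.7.** In genus $8$, Theorem 3.1 and (0.2) give the following Betti table.

| $q\backslash p$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| 0 | 1 | – | – | – | – | – |
| 1 | – | 7 | 5 | – | – | – |
| 2 | – | 5 | 35 | 56 | 35 | 8 |

The group $K_{1,2}$ is dual to the space of binary quartics $S^4H^0(F(-e))$.
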